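\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\home}{home}
\DeclareMathOperator{\cone}{cone}

\title{Min Three-Terminal Cut of a Planar Graph in $O(n^{3/2}\log^3 n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $O(n^{3/2}\log^3n)$ time algorithm that finds a minimum-weight set of edges separating three given vertices from each other in an undirected planar graph with $n$ vertices and non-negative edge weights. No subquadratic algorithm was known, and the earlier bound of $O(n^2\log n)$ dates from 1998. We also separate four terminals, or three pairs of terminals, in $O(n^2\log^4n)$ time.
\end{abstract}

\section{Introduction}
Let $G$ be an undirected graph with non-negative edge weights and let $(s_1,t_1),\ldots,(s_q,t_q)$ be pairs of distinct vertices. The vertices occurring in these pairs are the \emph{terminals}, and we denote their number by $k$. A \emph{multicut} is a set of edges whose removal disconnects $s_j$ from $t_j$ for every $j$. If every two terminals form a pair, a multicut is called a \emph{$k$-terminal cut} or a \emph{multiway cut}. A \emph{min} multicut is one of least total weight.

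For two terminals this is the min $st$-cut problem. With three terminals it is already NP-hard in general graphs, as shown by Dahlhaus, Johnson, Papadimitriou, Seymour, and Yannakakis~\cite{DJPSY}.

In planar graphs, two terminals can be separated in near-linear time~\cite{Reif}, and the use of dense distance graphs brought the bound down to $O(n\log\log n)$~\cite{INSW}. Progress for more terminals has been slower. Dahlhaus et al.~\cite{DJPSY} gave a polynomial-time algorithm for every fixed $k$, with running time $O(n^3\log n)$ for $k=3$. Hartvigsen~\cite{Hartvigsen} obtained $O(k4^kn^{2k-4}\log n)$, which is $O(n^2\log n)$ for three terminals and $O(n^4\log n)$ for four. Klein and Marx~\cite{KM} reduced the exponent to $O(\sqrt k)$, Marx~\cite{Marx} proved that this growth is optimal under the Exponential Time Hypothesis, and Colin de Verdi\`ere~\cite{CdV} extended the upper bound to multicuts. These results settle the behaviour for large $k$, but for three and four terminals we know of no stated bound better than Hartvigsen's. Near-linear time is known when three terminals share a face~\cite{CW} and when a $(1+\epsilon)$-approximation suffices~\cite{CCM}.

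We break the quadratic bound for three terminals and reach a near-quadratic bound for four. Throughout, $q$ is a constant, and weights are real numbers that are only added and compared.

\begin{theorem}\label{Thm:Main}
Let $p=\min\{q,k-1\}$. A min multicut of an undirected planar $n$-vertex graph with non-negative edge weights can be found deterministically
\begin{enumerate}
\item in $O(n^{3/2}\log^3n)$ time if $p\le2$, and hence for three terminals;
\item in $O(n^2\log^4n)$ time if $p=3$, and hence for four terminals or three pairs;
\item in $O(n^{1+p/2}\log n)$ time for every fixed $p$.
\end{enumerate}
\end{theorem}

For $k$-terminal cuts, the last part lowers Hartvigsen's exponent from $2k-4$ to $(k+1)/2$. It is of interest only for small $k$, since the algorithms in~\cite{KM,CdV} are faster when $k$ is large.

Like the earlier algorithms, ours enumerates the possible shapes of the solution in the dual graph. For three terminals, the difficult shape consists of two branch vertices joined by three paths, and trying all pairs of branch vertices takes quadratic time. We instead tabulate, for every piece of a recursive decomposition, the cheapest way to join a branch vertex in the piece to three given boundary vertices. The tables have $O(n^{3/2}\log n)$ entries in total. We transfer them from piece to piece one path at a time, using the Dijkstra implementation of Fakcharoenphol and Rao~\cite{FR}. The way the paths wind around the terminals is recorded in a $\mathbb Z_2$-homology cover, a tool due to Erickson and Nayyeri~\cite{EN}. Such covers were combined with dense distance graphs earlier by Mozes, Nikolaev, Nussbaum, and Weimann~\cite{MNNW}.

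Section~\ref{sec:Prelim} sets up the cover and the decomposition. Section~\ref{sec:Dual} describes the dual approach and proves the last part of Theorem~\ref{Thm:Main}. The first two parts are proved in Sections~\ref{sec:Three} and~\ref{sec:Four}. Both rely on a fast shortest path routine for the cover, whose proof is postponed to Section~\ref{sec:Search}. Section~\ref{sec:Concl} lists open questions.

\section{Preliminaries}\label{sec:Prelim}
We may assume that $n\geq4$ and that $G$ is a simple plane triangulation, since deleting loops, merging parallel edges, and adding edges of weight zero do not change the problem. The dual $D$ of $G$ is then a connected cubic plane graph with $2n-4$ vertices. We identify each edge of $D$ with its primal edge and use its weight as its length. Each vertex of $G$ is a point inside a face of $D$.

An edge set of $D$ is \emph{even} if it has even degree at every vertex. By planar duality, the even sets are exactly the cuts $\delta(U)$ of $G$, where $\delta(U)$ is the set of edges with exactly one end in $U\subseteq V(G)$.

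\paragraph{Labels and the cover}
Fix an $s_j$--$t_j$ path in $G$ for each $j$, and let $\Gamma=\mathbb Z_2^q$. The \emph{label} $\ell(e)\in\Gamma$ of an edge $e$ has a $1$ in coordinate $j$ if and only if $e$ is on the $j$th path. The label of an edge set, or of a walk, is the sum of the labels of its edges. A path crosses a cut an odd number of times exactly when the cut separates its ends, so
\begin{equation}\label{eq:label}
\ell(\delta(U))_j=1\iff|U\cap\{s_j,t_j\}|=1.
\end{equation}

For a subgraph $X$ of $D$, the \emph{cover} $\hat X$ has vertex set $V(X)\times\Gamma$. For each edge $e=uv$ of $X$ and each $g\in\Gamma$, it has an edge from $(u,g)$ to $(v,g+\ell(e))$ of the same length as $e$. Its size is $O(|X|)$. We write $\dist_X$ for distance in $\hat X$ and $\dist$ for distance in $\hat D$. Distances may be infinite.

For $x=(v,g)$ and $h\in\Gamma$, put $x+h=(v,g+h)$. We abbreviate $(v,0)$ to $v$. Thus $\dist_X(u,v+h)$ is the length of a shortest $u$--$v$ walk in $X$ with label $h$. The map $x\mapsto x+h$ is an automorphism of $\hat X$ and is its own inverse. Hence
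\begin{equation}\label{eq:shift}
\dist_X(x,y+h)=\dist_X(x+h,y).
\end{equation}

\paragraph{Recursive decomposition}
A \emph{piece} $P$ is a subgraph of $D$ formed by a set of edges. Its \emph{boundary} $\partial P$ consists of the vertices of $P$ that are incident to an edge outside $P$. We put $\partial\hat P=\partial P\times\Gamma$. We use a rooted binary tree of pieces with the following properties.
\begin{itemize}
\item The root is $D$, the leaves are single edges, and the two children of a piece partition its edges.
\item The tree has height $O(\log n)$, and a piece at depth $i$ has $O(\sqrt n/\lambda^i)$ boundary vertices, for a constant $\lambda>1$.
\item $\sum_P|\partial P|^2=O(n\log n)$.
\item In each connected component of a piece, the boundary vertices lie on $O(1)$ faces of the component.
\end{itemize}
Such a tree can be built in $O(n\log n)$ time~\cite{KMS,GMWW}; the bounds are collected in~\cite[Section~2]{CMT}. The standard construction may add triangulating edges, let siblings share edges, and stop at leaves of constant size. To obtain the form above, discard the added edges and assign each edge of $D$ to one leaf containing it. This only shrinks boundaries and merges faces. Then remove empty pieces, suppress nodes with one child, and split the leaves into single edges. From now on, ``piece'' means a node of this tree.

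The \emph{cone} of a piece $Q$, denoted $\cone(Q)$, consists of $Q$, its sibling, and the siblings of its ancestors. These $O(\log n)$ pieces partition the edges of $D$.

We give each vertex of $D$ an incident \emph{home edge}, with different vertices getting different edges. To do so, take a spanning tree and root it at an end of a non-tree edge. The root gets that edge, and every other vertex gets the edge to its parent. Let $\home(P)$ be the set of vertices whose home edge is in $P$.

\begin{Lem}\label{Lem:Exit}
Let $P\subseteq R$ be pieces. Let $x$ be a copy in $\hat R$ of a vertex of $P$, and let $y$ be a copy in $\hat R$ of a vertex that is incident in $D$ to an edge outside $P$. Then
\[
\dist_R(x,y)=\min_{z\in\partial\hat P}\big(\dist_P(x,z)+\dist_R(z,y)\big).
\]
\end{Lem}
\begin{proof}
The right-hand side is at least the left-hand side by the triangle inequality. Conversely, take a shortest $x$--$y$ path in $\hat R$, and let $z$ be the end of its longest prefix in $\hat P$. Either the next edge is outside $\hat P$, or $z=y$. In both cases $z\in\partial\hat P$.
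\end{proof}

\paragraph{Searches}
A \emph{search in $R$ on a set $B\subseteq V(\hat R)$} takes a function $f:B\to[0,\infty]$. For every $y\in B$ it returns $\min_{x\in B}(f(x)+\dist_R(x,y))$ and a minimizing $x$. Dijkstra's algorithm performs any search in $O(|R|\log|R|)$ time. On boundary vertices we can do better, as we prove in Section~\ref{sec:Search}. For a piece $P$ with children $P_1$ and $P_2$, write $b_P=|\partial P_1|+|\partial P_2|$.

\begin{theorem}\label{Thm:Search}
After $O(n\log^3n)$ preprocessing time, the following hold.
\begin{enumerate}
\item[(a)] For any piece $Q$, a search in $D$ on $\bigcup_{P\in\cone(Q)}\partial\hat P$ takes $O(\sqrt n\log^2n)$ time.
\item[(b)] For a piece $P$ with children $P_1$ and $P_2$, a search in $P$ on $\partial\hat P_1\cup\partial\hat P_2$ takes $O(b_P\log^2n)$ time. The only exceptions are $O(\log n)$ pieces, for which it takes $O(\sqrt n\log^2n)$ time.
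\end{enumerate}
\end{theorem}

\section{The Dual Approach}\label{sec:Dual}
Enumerating the shapes of the dual solution goes back to Dahlhaus et al.~\cite{DJPSY} and is also the basis of~\cite{KM,CdV}. We need a version of it in terms of labels.

\subsection{Patterns}
An edge set $F$ is a multicut if and only if, for every $j$, it contains a cut separating $s_j$ from $t_j$. By~(\ref{eq:label}), this can be restated as follows:
\begin{equation}\label{eq:feasible}
\text{for every $j$, there is an even set $Z\subseteq F$ with $\ell(Z)_j=1$.}
\end{equation}
The \emph{rank} of a multigraph is the dimension of its space of even edge sets. For a connected multigraph $H$ it equals $|E(H)|-|V(H)|+1$.

\begin{Lem}\label{Lem:Minimal}
An inclusion-minimal multicut $F$, viewed as a subgraph of $D$, has no bridge and has rank at most $p$.
\end{Lem}
\begin{proof}
A bridge belongs to no even subset of $F$, so it could be deleted without affecting~(\ref{eq:feasible}).

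Suppose that a non-empty even set $Z\subseteq F$ has label $0$, and pick $e\in Z$. Any even subset of $F$ containing $e$ can be replaced by its symmetric difference with $Z$, which has the same label and avoids $e$. So $F\setminus\{e\}$ satisfies~(\ref{eq:feasible}), a contradiction. Hence the linear map $\ell$ is injective on the even subsets of $F$, and the rank is at most $q$. By~(\ref{eq:label}), $\ell(\delta(U))$ depends only on the set of terminals in $U$ and is unchanged when that set is complemented. So even sets have at most $2^{k-1}$ different labels, and the rank is also at most $k-1$.
\end{proof}

A \emph{pattern} is a connected multigraph $H$ of constant size with a function $h:E(H)\to\Gamma$. A \emph{placement} is a map $\varphi:V(H)\to V(D)$, and its \emph{cost} is
\[
\sum_{e=ab\in E(H)}\dist\big(\varphi(a),\varphi(b)+h(e)\big).
\]
To \emph{solve} a pattern is to find a placement whose cost is at most that of every injective placement. A pattern is \emph{basic} if $H$ is a single vertex with one loop, or a cubic multigraph without loops and bridges. A basic pattern of rank $\beta\geq2$ has $2\beta-2$ vertices, so there are $O(1)$ basic patterns of rank at most $p$.

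\begin{Lem}\label{Lem:Patterns}
Once all basic patterns of rank at most $p$ are solved, a min multicut can be found in $O(n\log n)$ time.
\end{Lem}
\begin{proof}
Call a family of basic patterns \emph{valid} if its ranks sum to at most $p$ and, for every $j$, some member has a cycle whose $h$-values sum to a vector with a $1$ in coordinate $j$. Loops and pairs of parallel edges count as cycles. There are $O(1)$ valid families.

Consider a valid family whose computed placements all have finite cost. For each edge $e=ab$ of each member, find a shortest walk from $\varphi(a)$ to $\varphi(b)$ with label $h(e)$, using Dijkstra's algorithm in $\hat D$. Let $F$ be the set of edges used by these walks. A cycle of a member yields a closed walk in $F$ whose label is the sum of the $h$-values. The edges that this walk uses an odd number of times form an even set with the same label. So $F$ satisfies~(\ref{eq:feasible}), and its weight is at most the total cost of the placements. We return the lightest such $F$.

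Now let $F^*$ be a min multicut that is inclusion-minimal. By Lemma~\ref{Lem:Minimal}, and since $D$ is cubic, each component of $F^*$ is a cycle or a subdivision of a bridgeless cubic multigraph. Such a multigraph has no loop, because the third edge at the vertex of a loop would be a bridge. So each component defines a basic pattern, in which $h(e)$ is the label of the path or cycle that $e$ stands for. The pattern has an injective placement of cost at most the weight of the component. Every even set is a disjoint union of cycles, so these patterns form a valid family by~(\ref{eq:feasible}) and Lemma~\ref{Lem:Minimal}. The set $F$ built for this family weighs no more than $F^*$.
\end{proof}

\subsection{A simple algorithm}
The next lemma uses only the separator theorem of Lipton and Tarjan~\cite{LT}. It states that the vertices of an $m$-vertex planar graph can be partitioned, in $O(m)$ time, into sets $A$, $B$, and $C$ with $|A|,|B|\le2m/3$, $|C|=O(\sqrt m)$, and no edge between $A$ and $B$. Bridges of the pattern are handled as in the Steiner tree algorithm of Dreyfus and Wagner~\cite{DW}.

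\begin{Lem}\label{Lem:Simple}
A pattern of rank $\beta$ can be solved in $O(n^{1+\beta/2}\log n)$ time.
\end{Lem}
\begin{proof}
We solve a more general problem. We are given an $m$-vertex subgraph $X$ of $D$, a root $\rho\in V(H)$, and a penalty function $\pi_a:V(X)\to[0,\infty]$ for each $a\in V(H)$. For every $v\in V(X)$, we want the minimum of
\[
\sum_{a\in V(H)}\pi_a(\varphi(a))+\sum_{e=ab\in E(H)}\dist_X\big(\varphi(a),\varphi(b)+h(e)\big)
\]
over all $\varphi:V(H)\to V(X)$ with $\varphi(\rho)=v$, together with a minimizer. We prove the bound $O(m^{1+\beta/2}\log m)$ by induction on $|E(H)|$. If $H$ has no edges, the answer is $\pi_\rho$.

Suppose that $H$ has a bridge $e=ab$, with $\rho$ on the side of $a$. Solve the side of $b$ with root $b$, obtaining values $f(v)$. One run of Dijkstra's algorithm in $\hat X$ gives $\min_v(f(v)+\dist_X(u,v+h(e)))$ for all $u$. Add this function to $\pi_a$ and solve the side of $a$. Both sides have fewer edges than $H$ and rank at most $\beta$.

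Otherwise $H$ has edges but no bridge, so $\beta\geq1$. If $m=O(1)$ we use brute force. If not, we apply the separator theorem to $X$ and take, for each $v$, the best of the following candidates.
\begin{itemize}
\item For each edge $e=ab$ of $H$ and each $x\in C\times\Gamma$, add $\dist_X(u,x)$ to $\pi_a(u)$ and $\dist_X(x,u+h(e))$ to $\pi_b(u)$, for all $u$. Then solve $H-e$, which is connected and has rank $\beta-1$.
\item Solve $H$ recursively in the subgraphs induced by $A$ and by $B$.
\end{itemize}
No candidate underestimates the objective value of its placement. Consider an optimal placement of finite value and its shortest walks. Their union is connected. So either one of the walks visits $C$, and a candidate of the first kind attains the optimum, or they all lie in $A$ or all in $B$, and a candidate of the second kind does.

The running time satisfies
\[
T(m)=T(|A|)+T(|B|)+O\big(\sqrt m\cdot m^{1+(\beta-1)/2}\log m\big).
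\]
Since $|A|+|B|\le m$, $|A|,|B|\le2m/3$, and $1+\beta/2>1$, we get $T(m)=O(m^{1+\beta/2}\log m)$.
\end{proof}

Lemmas~\ref{Lem:Patterns} and~\ref{Lem:Simple} prove the third part of Theorem~\ref{Thm:Main}. For three terminals they give $O(n^2\log n)$ time, which we now improve.

\section{The $O(n^{3/2}\log^3n)$ Time Algorithm}\label{sec:Three}
Assume that $p\le2$. Lemma~\ref{Lem:Simple} solves a loop in $O(n^{3/2}\log n)$ time. The only basic pattern graph of rank two is the \emph{theta}, which has two vertices and three parallel edges. If these edges have $h$-values $h_1,h_2,h_3$, our task is to minimize
\[
\theta(u,v)=\sum_{i=1}^3\dist(u,v+h_i)
\]
over distinct vertices $u$ and $v$. In a first phase we summarize the possible branch vertices of each piece on its boundary. In a second phase we match the summaries of sibling pieces.

\subsection{First phase}
We describe this phase in slightly greater generality, for use in Section~\ref{sec:Four}. Fix $r\in\{2,3\}$ and a penalty function $\pi:V(D)\to[0,\infty]$.

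\paragraph{Star tables}
The \emph{star table} of a piece $P$ is
\[
S_P(x_1,\ldots,x_r)=\min_{u\in\home(P)}\Big(\pi(u)+\sum_{i=1}^r\dist_P(u,x_i)\Big),\qquad x_1,\ldots,x_r\in\partial\hat P.
\]
With each finite entry we store a minimizing $u$, the \emph{center} of the entry.

\paragraph{Moving a table}
Let $A,B\subseteq V(\hat R)$ and let $S$ be a table indexed by $A^r$. To \emph{move $S$ to $B$ in $R$} is to compute
\[
S'(y_1,\ldots,y_r)=\min_{x\in A^r}\Big(S(x)+\sum_{i=1}^r\dist_R(x_i,y_i)\Big),\qquad y_1,\ldots,y_r\in B.
\]
Each distance involves only one coordinate, so we can compute the tables $S^0=S,S^1,\ldots,S^r=S'$ given by
\begin{multline*}
S^i(y_1,\ldots,y_i,x_{i+1},\ldots,x_r)\\
=\min_{x_i\in A}\big(S^{i-1}(y_1,\ldots,y_{i-1},x_i,\ldots,x_r)+\dist_R(x_i,y_i)\big).
\end{multline*}
When all coordinates except the $i$th are fixed, this is a single search in $R$ on any set containing $A\cup B$, with $f=\infty$ outside $A$. A move therefore takes $O((|A|+|B|)^{r-1})$ searches. Since searches return minimizers, the centers can be carried along.

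\begin{Lem}\label{Lem:Stars}
The star tables of all pieces can be computed in $O(n\log^3n)$ time if $r=2$, and in $O(n^{3/2}\log^3n)$ time if $r=3$.
\end{Lem}
\begin{proof}
We work bottom-up. A leaf takes constant time. Let $P$ have children $P_1$ and $P_2$. Then $\home(P)=\home(P_1)\cup\home(P_2)$ and $\partial P\subseteq\partial P_1\cup\partial P_2$.

Every vertex of $\partial P$ is incident to an edge outside $P$, and hence outside $P_j$. So Lemma~\ref{Lem:Exit} gives, for $u\in\home(P_j)$ and $y_i\in\partial\hat P$,
\[
\dist_P(u,y_i)=\min_{x_i\in\partial\hat P_j}\big(\dist_{P_j}(u,x_i)+\dist_P(x_i,y_i)\big).
\]
The $r$ minimizations are independent. It follows that $S_P$ is the entrywise minimum of the two tables obtained by moving $S_{P_1}$ and $S_{P_2}$ to $\partial\hat P$ in $P$.

By Theorem~\ref{Thm:Search}(b), this takes $O(b_P^r\log^2n)$ time for a piece that is not an exception. We have $b_P=O(\sqrt n)$ and $\sum_Pb_P^2=O(n\log n)$, so the total is $O(n^{r/2}\log^3n)$. Each of the $O(\log n)$ exceptions takes $O(n^{(r-1)/2})$ searches and thus $O(n^{r/2}\log^2n)$ time.
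\end{proof}

\paragraph{Paths that leave the piece}
Star tables use only paths inside a piece. For a piece $Q$ and a piece $P\in\cone(Q)$, we also need the table with unrestricted paths,
\[
S_{P,Q}(y_1,\ldots,y_r)=\min_{u\in\home(P)}\Big(\pi(u)+\sum_{i=1}^r\dist(u,y_i)\Big),\qquad y_1,\ldots,y_r\in\partial\hat Q.
\]

\begin{Lem}\label{Lem:Global}
Given $S_P$, the table $S_{P,Q}$ and its centers can be computed in $O((|\partial P|+|\partial Q|)^{r-1}\sqrt n\log^2n)$ time.
\end{Lem}
\begin{proof}
Either $P=Q$, or $P$ and $Q$ are edge-disjoint. In both cases, every vertex of $\partial Q$ is incident to an edge outside $P$. By Lemma~\ref{Lem:Exit} with $R=D$, we obtain $S_{P,Q}$ by moving $S_P$ to $\partial\hat Q$ in $D$. The time bound follows from Theorem~\ref{Thm:Search}(a).
\end{proof}

\subsection{Second phase}
Run the first phase with $r=3$ and $\pi=0$. For every ordered pair $(P,Q)$ of siblings, compute $S_{P,Q}$ and evaluate
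\begin{equation}\label{eq:theta}
S_{P,Q}(y_1,y_2,y_3)+S_Q(y_1+h_1,y_2+h_2,y_3+h_3)
\end{equation}
for all $y_1,y_2,y_3\in\partial\hat Q$. Return the centers of the two entries that give the smallest value overall. If all values are infinite, return any placement.

\begin{Lem}\label{Lem:Theta}
This algorithm solves the theta in $O(n^{3/2}\log^3n)$ time.
\end{Lem}
\begin{proof}
Let $u$ and $v$ be the centers of the two entries in a finite value of~(\ref{eq:theta}). By~(\ref{eq:shift}),
\[
\dist(u,y_i)+\dist_Q(v,y_i+h_i)\geq\dist(u,y_i)+\dist(y_i,v+h_i)\geq\dist(u,v+h_i).
\]
So the value is at least $\theta(u,v)$.

Conversely, let $u\neq v$. Their home edges differ, so there are siblings $P$ and $Q$ with $u\in\home(P)$ and $v\in\home(Q)$. The home edge of $u$ is outside $Q$. By Lemma~\ref{Lem:Exit}, there are $y_1,y_2,y_3\in\partial\hat Q$ with
\[
\dist(v+h_i,u)=\dist_Q(v+h_i,y_i)+\dist(y_i,u)=\dist_Q(v,y_i+h_i)+\dist(u,y_i).
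\]
For this triple, (\ref{eq:theta}) is at most $\theta(u,v)$. This proves correctness.

The first phase takes $O(n^{3/2}\log^3n)$ time by Lemma~\ref{Lem:Stars}. Summed over all pairs of siblings, $(|\partial P|+|\partial Q|)^2$ is $O(n\log n)$. So by Lemma~\ref{Lem:Global}, the tables $S_{P,Q}$ take $O(n^{3/2}\log^3n)$ time in total. Finally, (\ref{eq:theta}) is evaluated $O(\sum_Q|\partial Q|^3)=O(n^{3/2}\log n)$ times.
\end{proof}

Together with Lemma~\ref{Lem:Patterns}, this proves the first part of Theorem~\ref{Thm:Main}.

\section{Four Terminals}\label{sec:Four}
For $p=3$, it remains to solve the basic patterns of rank three. These have four vertices $a,b,c,d$. If $H$ is simple, it is $K_4$. Otherwise, say that $a$ and $b$ are joined by parallel edges. There are exactly two such edges, since $H$ is connected and cubic. The remaining edges at $a$ and $b$ lead to different vertices, since otherwise $H$ would have a bridge. So up to renaming, $H$ is the \emph{necklace}, with double edges $ab$ and $cd$ and single edges $bc$ and $da$.

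\subsection{The necklace}
Let $h_1$ and $h_2$ be the $h$-values of the two edges $ab$. For fixed $u$, two runs of Dijkstra's algorithm in $\hat D$ give
\[
M(u,v)=\min_{z\in V(D)}\big(\dist(u,z+h_1)+\dist(u,z+h_2)+\dist(z,v+h(bc))\big)
\]
for all $v$. Define $M'$ in the same way from the two edges $cd$ and the edge $da$. The least cost of a placement with $\varphi(a)=u$ and $\varphi(c)=v$ is $M(u,v)+M'(v,u)$. Trying all $u$ and $v$ solves the necklace in $O(n^2\log n)$ time.

\subsection{The complete graph}
We cut $K_4$ into two halves with two branch vertices each. For a piece $Q$, an element $g\in\Gamma$, and $x_1,x_2,y_1,y_2\in\partial\hat Q$, define
\begin{multline*}
L_{Q,g}(x_1,x_2;y_1,y_2)=\min_{u,v\in V(D)}\big(\dist(u,x_1)+\dist(u,x_2)\\
+\dist(u,v+g)+\dist(v,y_1)+\dist(v,y_2)\big).
\end{multline*}

\begin{Lem}\label{Lem:Halves}
All tables $L_{Q,g}$, with minimizers $u$ and $v$, can be computed in $O(n^2\log^4n)$ time.
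\end{Lem}
\begin{proof}
Fix $Q$, $g$, $x_1$, and $x_2$. Three runs of Dijkstra's algorithm in $\hat D$ give
\[
\pi(v)=\min_{u\in V(D)}\big(\dist(u,x_1)+\dist(u,x_2)+\dist(u,v+g)\big)
\]
for all $v$. Compute the star tables for this $\pi$ and $r=2$. The sets $\home(P)$ with $P\in\cone(Q)$ partition $V(D)$, so
\[
L_{Q,g}(x_1,x_2;y_1,y_2)=\min_{P\in\cone(Q)}S_{P,Q}(y_1,y_2).
\]
The star tables take $O(n\log^3n)$ time by Lemma~\ref{Lem:Stars}. Each of the $O(\log n)$ tables $S_{P,Q}$ takes $O(n\log^2n)$ time by Lemma~\ref{Lem:Global}. There are $O(\sum_Q|\partial Q|^2)=O(n\log n)$ choices of $(Q,g,x_1,x_2)$.
\end{proof}

Now try every way of naming the vertices of $K_4$ as $a,b,c,d$, every piece $Q$, and all $x_{ac},x_{ad},x_{bc},x_{bd}\in\partial\hat Q$. Put $x'_e=x_e+h(e)$ and evaluate
\begin{equation}\label{eq:K4}
L_{Q,h(ab)}(x_{ac},x_{ad};x_{bc},x_{bd})+L_{Q,h(cd)}(x'_{ac},x'_{bc};x'_{ad},x'_{bd}).
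\end{equation}
The minimizers of the first entry give $\varphi(a)$ and $\varphi(b)$, and those of the second give $\varphi(c)$ and $\varphi(d)$. Return the placement obtained from the smallest value, or any placement if all values are infinite.

\begin{Lem}\label{Lem:K4}
This algorithm solves $K_4$ in $O(n^2\log^4n)$ time.
\end{Lem}
\begin{proof}
For any placement $\varphi$, (\ref{eq:shift}) and the triangle inequality give
\begin{equation}\label{eq:portal}
\dist(\varphi(a),x_{ac})+\dist(\varphi(c),x'_{ac})\geq\dist\big(\varphi(a),\varphi(c)+h(ac)\big),
\end{equation}
and similarly for $ad$, $bc$, and $bd$. So each finite value of~(\ref{eq:K4}) is at least the cost of the placement obtained from it.

Conversely, let $\varphi$ be injective and of finite cost. Take a deepest piece $Q$ such that $\home(Q)$ contains at least two of the four placed vertices. It is not a leaf, because home edges are distinct. Each child is the home of at most one placed vertex, so $\home(Q)$ contains exactly two. Name these $\varphi(c)$ and $\varphi(d)$. The home edges of $\varphi(a)$ and $\varphi(b)$ are outside $Q$. By Lemma~\ref{Lem:Exit}, some shortest path from $\varphi(c)+h(ac)$ to $\varphi(a)$ passes through a vertex $x_{ac}\in\partial\hat Q$, and this vertex makes~(\ref{eq:portal}) an equality. Choose $x_{ad}$, $x_{bc}$, and $x_{bd}$ in the same way. For these choices, (\ref{eq:K4}) is at most the cost of $\varphi$.

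We evaluate~(\ref{eq:K4}) $O(\sum_Q|\partial Q|^4)=O(n^2\log n)$ times, so the time for Lemma~\ref{Lem:Halves} dominates.
\end{proof}

The second part of Theorem~\ref{Thm:Main} now follows from Lemma~\ref{Lem:Patterns}.

\section{Searching in the Cover}\label{sec:Search}
It remains to prove Theorem~\ref{Thm:Search}. For a graph $Y$ and a vertex set $B$, the \emph{dense distance graph} of $(Y,B)$ is the complete graph on $B$ whose edge lengths are the distances in $Y$. We use the following result of Fakcharoenphol and Rao~\cite{FR}, in the form that allows several faces~\cite{KMNS,GK}; see also~\cite[Section~2]{CMT}. The dense distance graphs themselves are computed with Klein's algorithm~\cite{Klein}.

\begin{theorem}\label{Thm:FR}
Let $Y_1,Y_2,\ldots$ be connected plane graphs of size $O(n)$ with non-negative edge lengths, and let $B_i\subseteq V(Y_i)$ lie on $O(1)$ faces of $Y_i$. Each pair $(Y_i,B_i)$ can be preprocessed in $O((|Y_i|+|B_i|^2)\log^2n)$ time. After that, a shortest path tree in the union of any subfamily of the dense distance graphs can be computed in $O(N\log^2n)$ time, where $N=O(n)$ is the sum of $|B_i|$ over the subfamily.
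\end{theorem}

This algorithm keeps separate data structures for the individual dense distance graphs and links them only through Dijkstra's priority queue. It therefore needs each $Y_i$ to be planar, but not their union. Initial values $f(x)$ are handled by joining a new source to each $x$ with an edge of length $f(x)$, regarded as a dense distance graph on two vertices.

The difficulty is that the cover of a piece need not be planar. We show that this affects only a few pieces, and none if there are three terminals.

\subsection{Flat pieces}
Order the edges around each vertex $(v,g)$ of $\hat P$ as they are ordered around $v$. This rotation system embeds each component of $\hat P$ in a closed orientable surface. Its facial walks are the lifts of the facial walks of the components of $P$, repeated until they close up.

Call $P$ \emph{flat} if all these surfaces are spheres. This can be tested in $O(|P|)$ time with Euler's formula. Leaves are flat, and so are the children of a flat piece. Each face of a component of $P$ has at most $|\Gamma|$ lifts. So in every component of $\hat P$, the vertices of $\partial\hat P$ lie on $O(1)$ faces.

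\begin{Lem}\label{Lem:Flat}
If $P$ is not flat, then some component of $P$ has four terminals in four different faces.
\end{Lem}
\begin{proof}
Let $X$ be a component of $P$ such that at most three of its faces contain terminals. We show that every component $Y$ of $\hat X$ is embedded in a sphere.

Let $f$ be a face of $X$ and let $U$ be the set of vertices of $G$ inside $f$. The facial walk of $f$ uses each edge of $\delta(U)$ once and every other edge zero or two times. Its label is thus $\ell(\delta(U))$, which is $0$ by~(\ref{eq:label}) if $f$ contains no terminal. So the number $z$ of faces of $X$ with non-zero label is at most $3$.

Since $X$ is connected, there is an $m\geq1$ such that $Y$ contains $m$ copies of every vertex and of every edge of $X$. A facial walk with label $0$ lifts to $m$ facial walks of $Y$. A facial walk with non-zero label closes up after exactly two rounds, so it lifts to $m/2$ facial walks. As $X$ has Euler characteristic $2$, that of $Y$ is $2m-zm/2>0$. The sphere is the only closed connected orientable surface with positive Euler characteristic.
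\end{proof}

\begin{Lem}\label{Lem:Few}
The pieces that are not flat lie on $O(1)$ root-to-leaf paths of the decomposition tree.
\end{Lem}
\begin{proof}
Fix a set of four terminals; there are $O(1)$ such sets. Say that a connected subgraph of $D$ \emph{splits} the set if the four terminals lie in four different faces of the subgraph. Two pieces, neither of which is an ancestor of the other, are edge-disjoint. By Lemma~\ref{Lem:Flat}, it therefore suffices to show that two edge-disjoint connected subgraphs $X$ and $X'$ cannot both split the set.

Suppose that they do. Repeatedly delete vertices of degree one from each of them. Both remain connected and still split the set, and both now have minimum degree at least two. Since $D$ is cubic, they are vertex-disjoint. So $X'$ lies inside one face $f$ of $X$. The union of $X$ and all its faces other than $f$ is a connected set disjoint from $X'$, so it lies in one face of $X'$. This union contains at least three of the four terminals, a contradiction.
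\end{proof}

\subsection{Performing a search}
For every flat piece $P$, we apply the preprocessing of Theorem~\ref{Thm:FR} to each component of $\hat P$ and the vertices of $\partial\hat P$ in it. Each level of the tree has total size $O(n)$, and $\sum_P|\partial P|^2=O(n\log n)$. So this takes $O(n\log^3n)$ time.

Let $\mathcal P$ be a family of flat pieces that partition the edges of a piece $R$, and let $B=\bigcup_{P\in\mathcal P}\partial\hat P$. A path in $\hat R$ between two vertices of $B$ breaks into maximal subpaths, each inside one $\hat P$. The ends of each subpath belong to $\partial\hat P$. Hence the union of the dense distance graphs of $\mathcal P$ has the same distances on $B$ as $\hat R$. By Theorem~\ref{Thm:FR}, a search in $R$ on any subset of $B$ takes $O(\sum_{P\in\mathcal P}|\partial P|\log^2n)$ time.

If a partition contains a piece that is not flat, we replace that piece by its maximal flat descendants. Each of its boundary vertices is a boundary vertex of one of these descendants, so $B$ only grows. Every piece introduced in this way is a child of a piece that is not flat. By Lemma~\ref{Lem:Few}, there are $O(1)$ such children at each depth, so their boundaries have total size $\sum_iO(\sqrt n/\lambda^i)=O(\sqrt n)$.

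For part~(a), we start from the partition $\cone(Q)$ of $D$. It has at most two pieces at each depth, so the total boundary size is $O(\sqrt n)$ both before and after the replacement. For part~(b), we start from the partition $\{P_1,P_2\}$ of $P$. If $P$ is flat, then so are its children, and the search takes $O(b_P\log^2n)$ time. Otherwise it takes $O(\sqrt n\log^2n)$ time, and by Lemma~\ref{Lem:Few} this happens for only $O(\log n)$ pieces. The proof of Theorem~\ref{Thm:Search} is complete.

\section{Concluding Remarks}\label{sec:Concl}
We have shown that a min three-terminal cut of a planar graph can be found in subquadratic time. Whether near-linear time is possible, as it is for two terminals, remains open. Our method cannot reach it without a new idea, because a single star table near the root may have $\Theta(n^{3/2})$ entries.

Up to logarithmic factors, min $k$-terminal cuts of planar graphs can now be found in $n^{k/2}$ time for $k=2,3,4$. For larger $k$ we proved only the exponent $(k+1)/2$. Can five terminals be separated in $n^{5/2}$ time, up to such factors? It would also be interesting to prove a conditional superlinear lower bound for three or four terminals.

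\end{document}
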